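\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lip}{\mathrm{Lip}_c(\Omega)}
\newcommand{\toM}{\xrightarrow{M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\title{Renormalized solutions with general measure data\\
in anisotropic nonreflexive Musielak--Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct renormalized solutions to $-\dv A(x,\nabla u)=\mu$, where $\mu$
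is a finite signed measure and the monotone field $A$ is governed by an
inhomogeneous, fully anisotropic $N$-function $M$. No doubling condition is
imposed on $M$ or $M^*$. Besides modular density of Lipschitz functions we use
a summability condition on the sublevel sets of $M^*$, and only where $\mu$ is
concentrated. This condition is automatic for isotropic Orlicz growth and is
necessary for orthotropic powers. For $L^1$ data we determine exactly which
$N$-functions admit the existence theorem: the functions of finite modular must
be modularly dense in the energy space.
\end{abstract}

\section{Introduction}

This paper is about the existence of renormalized solutions to
\begin{equation}\label{eq}
-\dv A(x,\nabla u)=\mu\quad\text{in }\Omega,\qquad
u=0\quad\text{on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^N$, $N\ge2$, is open and bounded and $\mu$ is a finite
signed Radon measure on $\Omega$. Gwiazda, Skrzypczak and Zatorska-Goldstein
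\cite{GSZ} solved \eqref{eq} for $\mu\in L^1(\Omega)$ without growth
restrictions, under a log-H\"older type condition on the $N$-function, called
(M) there. We improve their theorem in two directions. We admit general
measures, and for $L^1$ data we replace (M) by a necessary and sufficient
condition.

The operators are those of \cite{GSZ}. Given an $N$-function $M$ (see
Section~\ref{sec:prel}), we assume for a.e.\ $x$ and all $\xi,\zeta\in\R^N$:
\begin{itemize}
\item[(A1)] $A:\Omega\times\R^N\to\R^N$ is a Carath\'eodory map;
\item[(A2)] $A(x,\xi)\cdot\xi\ge c_A\big(M(x,\xi)+M^*(x,A(x,\xi))\big)$, where
$c_A\in(0,1]$;
\item[(A3)] $(A(x,\xi)-A(x,\zeta))\cdot(\xi-\zeta)\ge0$.
\end{itemize}
The energy space and its bounded part are
\[
V=\{v\in W^{1,1}_0(\Omega):\nabla v\in L_M\},\qquad V_b=V\cap L^\infty(\Omega).
\]
We write $v_j\toM v$ if the $v_j$ are uniformly bounded and
$\nabla v_j\to\nabla v$ modularly. Two density conditions will be used.
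\begin{itemize}
\item[(H)] $M(\cdot,z)\in L^1(\Omega)$ for all $z\in\R^N$, and for each
$v\in V_b$ there are compactly supported Lipschitz functions $\vp_j\toM v$.
\item[(D)] For each $v\in V_b$ there are $v_j\toM v$ with
$\int_\Omega M(x,\nabla v_j)\,dx<\infty$.
\end{itemize}
On Lipschitz domains (M)$\Rightarrow$(H) by \cite[Theorem~2.2]{GSZ}, and
clearly (H)$\Rightarrow$(D). Concentrated measures require one more condition.
Let $U$ be the open set of those $x_0\in\Omega$ that have the following
property.
\begin{itemize}
\item[(F)] There are a ball $B\subset\Omega$ centred at $x_0$ and, for all large
integers $j$, numbers $\tau_j,R_j>0$ and centred ellipsoids $\cK_j$ such that
for a.e.\ $x\in B$
\[
\cK_j\subset\{\eta:M^*(x,\eta)\le\tau_j\}\subset\{|\eta|\le R_j\},\qquad
|\cK_j|\ge2^{(N-1)j},\qquad \sum_j2^{-j}R_j<\infty .
\]
\end{itemize}

Assume (H). A finite measure $\nu$ is \emph{diffuse} if
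$\int|\vp_j|\,d|\nu|\to0$ whenever $\vp_j\in\Lip$ and $\vp_j\toM0$. Functions
in $V_b$ then have canonical values $|\nu|$-a.e.\ (Section~\ref{sec:prel}).
A \emph{null sequence} is a sequence $v_j\in V_b$ that tends to $0$ in
$L^1(\Omega)$ with $\|v_j\|_\infty+\|\nabla v_j\|_{L_M}$ bounded. A diffuse
$\nu$ is \emph{strongly diffuse} if $\int|v_j|\,d|\nu|\to0$ for every null
sequence. Each $\mu$ splits as $\mu_d+\mu_s$, where $\mu_d$ is strongly diffuse
and $\mu_s$ is singular to all strongly diffuse measures.

Put $T_k(t)=\max\{-k,\min\{t,k\}\}$. We call a measurable $u:\Omega\to\R$ a
\emph{renormalized solution} to \eqref{eq} if there are measures
$0\le\gamma^\pm\le\mu_s^\pm$ such that $\mu_0=\mu-\gamma^++\gamma^-$ is diffuse
and the following hold.
\begin{itemize}
\item[(R1)] $T_k(u)\in V$ and $A(x,\nabla T_k(u))\in L_{M^*}$ for all $k>0$.
\item[(R2)] For all $h\in C^1_c(\R)$ and $\vp\in V_b$,
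\[
\int_\Omega A(x,\nabla u)\cdot\nabla(h(u)\vp)\,dx=\int_\Omega h(u)\vp\,d\mu_0 .
\]
\item[(R3)] For all bounded continuous $\vp$ on $\Omega$,
\[
\lim_{l\to\infty}\int_{\{l<\pm u<l+1\}}\vp\,A(x,\nabla u)\cdot\nabla u\,dx
=\int_\Omega\vp\,d\gamma^\pm .
\]
\end{itemize}
For $\mu=f\in L^1(\Omega)$ we have $\gamma^\pm=0$ and $\mu_0=f\,dx$. The
conditions then make sense without (H) and are exactly (R1)--(R3) of \cite{GSZ}.

The main result is the following.

\begin{theo}\label{th:main}
Assume \textup{(H)} and \textup{(A1)--(A3)}, and let $\mu$ be a finite signed
measure with $|\mu_s|(\Omega\setminus U)=0$. Then \eqref{eq} has a renormalized
solution $u$. Moreover, $A(\cdot,\nabla u)\in L^1_{loc}(U)$ and the equation
holds in $\mathcal D'(U)$. In particular, if \textup{(F)} holds at every point,
then \eqref{eq} is solvable for every finite signed measure.
\end{theo}

For integrable data (F) plays no role, so this contains the existence of
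renormalized solutions proved in \cite{GSZ}. For general data (F) cannot be
removed, even under (M).

\begin{theo}\label{th:ortho}
Let $\Omega$ be Lipschitz, $M(\xi)=\sum_i|\xi_i|^{p_i}$ with $1<p_i<\infty$,
and let $A$ be any field satisfying \textup{(A1)--(A3)}. Then \eqref{eq} has a
renormalized solution for every $\mu$ if and only if
\begin{equation}\label{range}
(N-1)\max_i\frac1{p_i'}<\sum_{i=1}^N\frac1{p_i'} .
\end{equation}
Inequality \eqref{range} implies \textup{(F)}. If it fails, there is no
solution for any Dirac mass.
\end{theo}

For $L^1$ data we can describe all admissible $N$-functions.

\begin{theo}\label{th:L1}
For an arbitrary $N$-function $M$ the following are equivalent:
\begin{itemize}
\item[(i)] $M$ satisfies \textup{(D)};
\item[(ii)] \eqref{eq} has a renormalized solution for every $A$ satisfying
\textup{(A1)--(A3)} and every $\mu\in L^1(\Omega)$;
\item[(iii)] the same is true for all such $A$ that are gradients in $\xi$, and
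all $\mu\in C_c^\infty(\Omega)$.
\end{itemize}
\end{theo}

The examples below are verified in Appendix~A.

\begin{ex}\label{ex:F}
Condition (F) holds at $x_0$ if, near $x_0$, one of the following is true.
\begin{itemize}
\item[(a)] $m(|\xi|/C)-C\le M(x,\xi)\le m(C|\xi|)+C$ for an $N$-function $m$ of
arbitrary growth.
\item[(b)] $M=M(x,|\xi|)\ge|\xi|^p/C-C$ for some $p>1$, and
$M(x,t)\le Ct^{a/|\log|x-y||}M(y,t)$ for $t\ge1$. No upper growth bound is
required.
\item[(c)] $\frac1C\sum_i|\xi_i|^{p_i}-C\le M(x,\xi)\le C(1+|\xi|^q)$ with
$(N-1)/q'<\sum_i1/p_i'$. This covers $\sum_i|\xi_i|^{p_i(x)}$ with continuous
exponents that satisfy \eqref{range} at $x_0$.
\end{itemize}
\end{ex}

\begin{ex}\label{ex:split}
On the unit disc let
$M^*(x,\eta)=\frac34|\eta|^{4/3}+\frac12(|\eta|-|x|^{-1})_+^2$ and
$A=\nabla_\xi M$. Then (H) and (F) hold. The radial solution for
$\mu=2\pi t\delta_0$ has $\mu_0=\mu$ if $0<t\le1$, and $\mu_0=0$ if $t>1$. This
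is why $\gamma^\pm$ are not prescribed in advance in our definition.
\end{ex}

\begin{ex}\label{ex:D}
On the unit disc, the function
\[
M(x,\xi)=|\xi|^{3/2}+(|\xi|-|x|^{-1})_+^2+\one_{\{|x_2|<|x_1|\}}|\xi|^3
\]
violates (D). So existence can fail even for smooth data.
\end{ex}

\begin{rem}
Suppose that (H) holds and $M,M^*\in\Delta_2$. If $v_j$ is a null sequence,
Mazur's lemma gives convex combinations of any subsequence of $|v_j|$ that tend
to $0$ in norm. Hence diffuse measures are strongly diffuse, and necessarily
$\gamma^\pm=\mu_s^\pm$. For $M=|\xi|^p$, diffuse means vanishing on sets of
zero $p$-capacity, and our solutions are renormalized in the sense of
\cite{DMOP}.
\end{rem}

\begin{rem}
We prove that (F) is necessary only in the scale of Theorem~\ref{th:ortho}, and
we do not address uniqueness. Theorem~\ref{th:main} assumes (H) rather than (D)
because (H) is what gives elements of $V_b$ values $\mu_0$-a.e.
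\end{rem}

\subsubsection*{State of the art}

For $p$-growth, $L^1$ data were treated in \cite{B6}, diffuse measures in
\cite{BGO}, and general measures by Dal Maso, Murat, Orsina and Prignet
\cite{DMOP}. Uniqueness for general measures was recently proved in \cite{DKM}
for a class of asymptotically homogeneous operators.

For $L^1$ data in Musielak--Orlicz spaces, \cite{GWWZ} assumes
$M^*\in\Delta_2$ and works in the weak-$*$ closure of smooth functions. The
theory that followed \cite{GSZ}, see \cite{book,DGK,LYZ}, relies either on
doubling or on a balance condition that gives density of smooth functions. The
same density is the hypothesis in \cite{CKL}, which concerns weak solutions.

The closest results for general measures are due to Kozhevnikova \cite{Ko}, for
variable exponents, and to Chlebicka \cite{Ch}, for isotropic $M$ with
$M,M^*\in\Delta_2$ under a continuity condition different from (F). The
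anisotropic and nonreflexive settings are named in \cite{Ch} as further
directions. For $x$-independent anisotropic $M$, approximable solutions are
constructed in \cite{ACCZ}. With $\bar p$ the harmonic mean of the $p_i$,
condition \eqref{range} says that $\bar p\ge N$ or
$\max p_i<\bar p(N-1)/(N-\bar p)$. This upper bound appears in the work of
Boccardo, Gallou\"et and Marcellini \cite{BGM} on distributional solutions.

\subsubsection*{The density conditions}

On Lipschitz domains (H) follows also from the balance condition of Borowski and
Chlebicka \cite[Theorem~1]{BC}, which is less restrictive than (M). Condition
(D) does not ask for smooth approximations at all. It holds for every
$M\in\Delta_2$, however irregular in $x$, and so it is compatible with the
Lavrentiev phenomenon. Example~\ref{ex:D} uses Zhikov's checkerboard geometry
\cite{Zh}.

\subsubsection*{Our approach}

We use neither capacities nor strong convergence of truncations. The balance of
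flux through high levels of the approximate solutions bounds the radiated energy
by $\mu_s^\pm$. The measure $\mu_0$ is then recovered from the limit function
alone. Condition (F) enters through an iteration over level sets, in the manner
of De Giorgi, with a Sobolev inequality adapted at each step to $\cK_j$.

Several ingredients are borrowed. The entropy inequality comes from \cite{B6},
testing with $T_k(u_n-v)$ for small $k$ from \cite{BM}, and the study of the
measures solved by the truncations from \cite{DM}. We also use Minty's lemma.

\section{Preliminaries}\label{sec:prel}

We omit the variable $x$, the symbol $dx$ and the domain $\Omega$ when no
confusion can arise, and we write $N'=N/(N-1)$.

\subsubsection*{Classes of functions}

As in \cite{GSZ}, an $N$-function is a Carath\'eodory function
$M:\Omega\times\R^N\to[0,\infty)$ that is convex and even in $\xi$ and vanishes
only at $\xi=0$. The quotient $M(x,\xi)/|\xi|$ must tend to $0$ as $\xi\to0$
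and to $\infty$ as $|\xi|\to\infty$, essentially uniformly in $x$. Its
conjugate in $\xi$ is $M^*$. The space $L_M$ consists of the fields $\xi$ with
$\int M(\xi/\lambda)<\infty$ for some $\lambda>0$ and carries the Luxemburg
norm. We have $L^\infty\subset L_M$, $L_{M^*}\subset L^1$, and for each $\ve>0$
\begin{equation}\label{super}
|\xi|\le\ve M(x,\xi)+C_\ve .
\end{equation}

Modular convergence $\xi_j\to\xi$ means convergence in measure together with
uniform integrability of $M(\xi_j/\lambda)$ for some $\lambda$. By Vitali's
theorem it implies $\eta\cdot\xi_j\to\eta\cdot\xi$ in $L^1$ for all
$\eta\in L_{M^*}$. The relation $\toM$ is preserved by sums, by products, and
by composition with piecewise $C^1$ Lipschitz functions vanishing at $0$. A
modular approximation of $v\in V_b$ can be made uniformly bounded by truncation.

If $T_k(u)\in V$ for all $k$, then $\nabla u$ is defined by
$\nabla T_k(u)=\one_{\{|u|<k\}}\nabla u$. It vanishes a.e.\ on every level set
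of $u$. If in addition $\int M(\nabla T_k(u))\le\Lambda k$ for all $k$, then
\eqref{super} and Poincar\'e's inequality give
$k|\{|u|\ge k\}|\le C(\ve\Lambda k+C_\ve)$. Hence
\begin{equation}\label{decay}
|\{|u|\ge k\}|\le\omega(k),\qquad\text{where $\omega(k)\to0$ as $k\to\infty$ and
$\omega$ depends only on $\Lambda,M,\Omega$.}
\end{equation}

\subsubsection*{Classes of measures}

Assume (H), let $\nu$ be diffuse, and let $\Lip\ni\vp_j\toM v$. Applying the
definition to differences of subsequences, we see that $\vp_j$ converges in
$L^1(|\nu|)$ and that the limit depends only on $v$. This limit is what $v$
means under an integral against $\nu$. The assignment is linear and
multiplicative, commutes with the compositions above, and does not increase the
supremum norm. It is consistent when $\nu'\ll\nu$, and it returns $v$ itself
when $\nu\ll dx$. If $u$ satisfies (R1), its value $|\nu|$-a.e.\ is
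$\lim_kT_k(u)\in[-\infty,\infty]$.

Both classes of measures contain $L^1(\Omega)$. They are closed under sums,
under limits in total variation, and under passage to absolutely continuous
measures. To obtain $\mu_d$, restrict $\mu$ to a Borel set of maximal
$|\mu|$-measure among those on which $\mu$ is strongly diffuse.

\begin{lem}\label{lem:div}
Assume \textup{(H)}. If $\eta\in L_{M^*}$ and $\lambda=-\dv\eta$ is a finite
measure, then $\lambda$ is diffuse and $\int\eta\cdot\nabla v=\int v\,d\lambda$
for all $v\in V_b$.
\end{lem}

\begin{proof}
By mollification the identity holds on $\Lip$. If $\Lip\ni\vp_j\toM0$ and
$\zeta\in C_c^\infty(\Omega)$, then $\zeta\vp_j^2\toM0$, so
$\int\zeta\vp_j^2\,d\lambda\to0$. Approximating $d\lambda/d|\lambda|$ by such
$\zeta$ in $L^1(|\lambda|)$ gives $\int\vp_j^2\,d|\lambda|\to0$. Thus $\lambda$
is diffuse, and the identity extends to $V_b$ by (H).
\end{proof}

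\subsubsection*{Consequences of the assumptions on $A$}

Put $G(x,\xi)=M(x,2\xi/c_A)$. Young's inequality and (A2) give
$2|A(\xi)\cdot\zeta|\le A(\xi)\cdot\xi+G(\zeta)$. Therefore
$0\le A(\xi)\cdot\xi\le G(\xi)$ and
\begin{equation}\label{young}
2|A(\xi)\cdot\zeta|\le G(\xi)+G(\zeta),\qquad
2A(\xi)\cdot(\xi-\zeta)\ge-G(\zeta).
\end{equation}
Also $A(x,0)=0$ by (A2). For $u$ satisfying (R1) and $l>0$ we write
\[
\sigma=A(x,\nabla u),\qquad e=\sigma\cdot\nabla u\ge0,\qquad
\cE_l^\pm=\one_{\{l<\pm u<l+1\}}\,e\,dx .
\]
The same objects for $u_n$ are $\sigma_n$, $e_n$ and $\cE^\pm_{n,l}$. Let
\[
H_l(t)=\min\{(t-l)_+,1\},\qquad\psi_l(t)=1-H_l(t)-H_l(-t).
\]
By mollification of $h$, (R2) extends to piecewise $C^1$ Lipschitz functions
$h$ with compact support, such as $\psi_l$.

\begin{lem}\label{lem:test}
Let $u$ be a renormalized solution with datum $\nu$, where either
$\nu\in L^1(\Omega)$, or \textup{(H)} holds and $\nu$ is strongly diffuse. Then
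$\int\sigma\cdot\nabla w=\int w\,d\nu$ for every $w\in V_b$ such that
$\sigma\cdot\nabla w\in L^1$.
\end{lem}

\begin{proof}
Take $h=\psi_l$ and $\vp=w$ in (R2), and let $l\to\infty$. The term containing
$\psi_l'$ tends to $0$ by (R3). By (R3) and (A2), $1-\psi_l(u)$ is a null
sequence, so the right-hand side tends to $\int w\,d\nu$.
\end{proof}

\subsubsection*{Main tools}

Let $W=\{v\in V_b:G(\nabla v)\in L^1\}$. Under (D), scaling shows that every
$v\in V_b$ is an $M$-limit of elements of $W$. For each integer $m$, the map
$v\mapsto(\nabla v,G(\nabla v))$ sends $\{v\in W:|v|\le m\}$ into the separable
space $L^1$. So we can fix a sequence $w_1=0,w_2,\dots$ in $W$ such that every
element of $W$ is an $M$-limit of members of this sequence. The next three
results are proved in Appendix~B.

\begin{prop}[Compactness]\label{prop:comp}
Assume \textup{(D)}. Let $u_n$ satisfy \textup{(R1)} and
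\[
\int\sigma_n\cdot\nabla T_k(u_n-w_i)\le Lk\qquad\text{for all $k>0$ and $n\ge i$.}
\]
Then a subsequence converges a.e.\ to a function $u$ satisfying \textup{(R1)},
and along it:
\begin{itemize}
\item[(a)] $\int\sigma\cdot\nabla T_k(u-v)\le
\liminf_n\int\sigma_n\cdot\nabla T_k(u_n-v)$ for $v\in W$ and a.e.\ $k>0$;
\item[(b)] $\int_{\{u\in I\}}\phi\,e\le\liminf_n\int_{\{u_n\in I\}}\phi\,e_n$
for bounded open intervals $I$ and $0\le\phi\in L^\infty$;
\item[(c)] under \textup{(H)},
$\psi_l(u_n)\sigma_n\rightharpoonup\psi_l(u)\sigma$ in $L^1(\Omega)$ for all
$l>0$.
\end{itemize}
\end{prop}

\begin{theo}[Strongly diffuse data]\label{th:soft}
Suppose that \textup{(D)} holds and $\nu\in L^1(\Omega)$, or that \textup{(H)}
holds and $\nu$ is strongly diffuse. Then \eqref{eq} with datum $\nu$ has a
renormalized solution.
\end{theo}

\begin{prop}[Flux at high levels]\label{prop:flux}
For every compact $Q\subset U$ and every $L>0$, we have
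$\int_{Q\cap\{|u|>l\}}|\sigma|\to0$ as $l\to\infty$, uniformly over all $u$ that
satisfy \textup{(R1)} and
\begin{equation}\label{slab}
\int_{\{s<|u|<t\}}e\le L(t-s)\qquad\text{for all }0\le s<t .
\end{equation}
\end{prop}

\section{The main proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $L=|\mu|(\Omega)>0$.

\medskip\noindent\textbf{Step 1. Approximate problems.}
Choose $0\le g_n^\pm\in C_c^\infty(\Omega)$ with
$\int g_n^\pm\le\mu_s^\pm(\Omega)$ and $g_n^\pm dx\to\mu_s^\pm$ weakly-$*$ in
$C(\overline\Omega)^*$. The measure $\mu_n=\mu_d+(g_n^+-g_n^-)dx$ is strongly
diffuse, and $|\mu_n|(\Omega)\le L$. Let $u_n$ be a solution with datum $\mu_n$,
given by Theorem~\ref{th:soft}.

\medskip\noindent\textbf{Step 2. A priori estimates.}
Lemma~\ref{lem:test} with $w=T_t(u_n)-T_s(u_n)$ gives \eqref{slab} for $u_n$.
With $w=T_k(u_n-w_i)$ it gives the hypothesis of Proposition~\ref{prop:comp}.
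We pass to the subsequence provided there. Its limit $u$ satisfies (R1), and by
part (b) also \eqref{slab}. By Proposition~\ref{prop:flux}, $\sigma_n$ and
$\sigma$ belong to $L^1_{loc}(U)$.

If $l_j\to\infty$ and the $n_j$ are arbitrary, then $H_{l_j}(\pm u_{n_j})$ is a
null sequence, by \eqref{slab}, (A2) and \eqref{decay}. Therefore
\begin{equation}\label{soft}
\lim_{l\to\infty}\sup_n\int H_l(\pm u_n)\,d|\mu_d|=0 .
\end{equation}

\medskip\noindent\textbf{Step 3. Balance at high levels.}
The measures
\[
\rho^\pm_{n,l}=H_l(\pm u_n)\,\mu_n\mp\cE^\pm_{n,l}
\]
have total variation at most $2L$. We claim that
\begin{equation}\label{balance}
\lim_{l\to\infty}\limsup_{n\to\infty}\Big|\int\vp\,d\rho^\pm_{n,l}\Big|=0
\qquad\text{for all }\vp\in C(\overline\Omega).
\end{equation}
If $\vp\equiv1$ or $\vp\in C_c^\infty(U)$, Lemma~\ref{lem:test} applies to
$w=H_l(\pm u_n)\vp$ and yields
\[
\int\vp\,d\rho^\pm_{n,l}=\int H_l(\pm u_n)\,\sigma_n\cdot\nabla\vp .
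\]
So \eqref{balance} holds for $\vp\equiv1$. It holds for $\vp\in C_c(U)$ by
Proposition~\ref{prop:flux} and uniform approximation.

Given $\delta>0$, take $\zeta\in C_c(U)$ with $0\le\zeta\le1$ and
$\int(1-\zeta)\,d|\mu_s|<\delta$. By \eqref{soft},
\[
\limsup_l\limsup_n\int(1-\zeta)H_l(\pm u_n)\,d|\mu_n|\le\delta .
\]
Since \eqref{balance} is known for $1-\zeta$, the same bound holds for
$\int(1-\zeta)\,d\cE^\pm_{n,l}$. Consequently $(1-\zeta)\vp$ contributes at
most $2\delta\|\vp\|_\infty$ to \eqref{balance}, while $\zeta\vp$ contributes
nothing. This proves the claim.

We have $\pm H_l(\pm u_n)\mu_n\le H_l(\pm u_n)|\mu_d|+g_n^\pm dx$. Together with
\eqref{soft}, \eqref{balance} and Proposition~\ref{prop:comp}(b), this gives
\begin{equation}\label{upper}
\limsup_{l\to\infty}\int\vp\,d\cE_l^\pm\le\int\vp\,d\mu_s^\pm
\qquad\text{for all }0\le\vp\in C(\overline\Omega).
\end{equation}

\medskip\noindent\textbf{Step 4. The diffuse part.}
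By (R2) for $u_n$ with $h=\psi_l$,
\[
-\dv(\psi_l(u_n)\sigma_n)=\psi_l(u_n)\mu_n+\cE^+_{n,l}-\cE^-_{n,l}
=\mu_n-\rho^+_{n,l}-\rho^-_{n,l}\quad\text{in }\mathcal D'(\Omega).
\]
The middle expression has total variation at most $3L$. By
Proposition~\ref{prop:comp}(c), $\lambda_l=-\dv(\psi_l(u)\sigma)$ is a measure
with $|\lambda_l|(\Omega)\le3L$, and by \eqref{balance}
\begin{equation}\label{lam}
\lambda_l\to\mu\quad\text{in }\mathcal D'(\Omega)\text{ as }l\to\infty .
\end{equation}
Lemma~\ref{lem:div} shows that $\lambda_l$ is diffuse. It also shows that for
$h\in C_c^1(-l,l)$ and $\vp\in V_b$
\begin{equation}\label{R2l}
\int\sigma\cdot\nabla(h(u)\vp)=\int\psi_l(u)\sigma\cdot\nabla(h(u)\vp)
=\int h(u)\vp\,d\lambda_l .
\end{equation}
Fix the values of $u$ with respect to the diffuse measure
$\sum_{l\in\mathbb N}2^{-l}|\lambda_l|$. For integers $l<l'$, identity
\eqref{R2l} with $\vp\in C_c^\infty(\Omega)$ shows that $\lambda_l$ and
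$\lambda_{l'}$ agree on $\{|u|<l\}$. Hence the measures
$\one_{\{|u|<l\}}\lambda_l$, $l\in\mathbb N$, converge in total variation to a
diffuse measure $\mu_0$ carried by $\{|u|<\infty\}$. By \eqref{R2l}, (R2) holds
with this $\mu_0$.

\medskip\noindent\textbf{Step 5. Renormalized solution.}
Now (R2) with $h=\psi_l$ reads $\lambda_l=\psi_l(u)\mu_0+\cE_l^+-\cE_l^-$.
Since $\psi_l(u)\mu_0\to\mu_0$, we get from \eqref{lam} that
$\cE_l^+-\cE_l^-\to\mu-\mu_0$ in $\mathcal D'(\Omega)$.

Let $(\gamma^+,\gamma^-)$ be a weak-$*$ cluster point of $(\cE_l^+,\cE_l^-)$ in
$C(\overline\Omega)^*$ as $l\to\infty$. By \eqref{upper},
$0\le\gamma^\pm\le\mu_s^\pm$. Thus $\gamma^+$ and $\gamma^-$ are mutually
singular and do not charge $\partial\Omega$, and their difference is
$\mu-\mu_0$. So they form the Jordan decomposition of $\mu-\mu_0$, and the
cluster point is unique. As no mass reaches $\partial\Omega$, the convergence
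holds against all bounded continuous functions on $\Omega$. This is (R3).

Finally, $\psi_l(u)\sigma\to\sigma$ in $L^1_{loc}(U)$, so \eqref{lam} gives the
equation in $\mathcal D'(U)$.
\end{proof}

\section{Sharpness}

\begin{proof}[Proof of Theorem~\ref{th:ortho}]
Since $M$ does not depend on $x$, it satisfies (M) and hence (H). If
\eqref{range} holds, Example~\ref{ex:F}(c) and Theorem~\ref{th:main} apply.

Suppose that \eqref{range} fails and that $u$ is a solution for $\mu=\delta_0$,
where $0\in\Omega$. We may assume $p_1=q=\max p_i$. Put $J=\{i:p_i<q\}$ and
$s=\sum_{i\in J}1/p_i$. The failure of \eqref{range} means
\begin{equation}\label{fail}
\sum_{i\in J}(q/p_i-1)\ge q-1 .
\end{equation}
This forces $\#J\ge2$ and $s>1$. The functions
$\prod_{i=1}^N(1-|x_i|t^{-1/p_i})_+$ have modular $O(t^{\sum_i1/p_i-1})$ as
$t\to0$, so $\delta_0$ is not diffuse. Thus $\mu_0=0$ and $\gamma^+=\delta_0$.
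By (R3), $\int_{\{0<u<k\}}e\le Ck$ for $k\ge1$, and
$k^{-1}\one_{\{k<u<2k\}}e\,dx\to\delta_0$ along integers $k$.

Let $w=\min\{(u-k)_+,k\}$, extended by zero. Then $\int|\partial_1w|^q\le Ck$
and $\int_{\{|x_1|>\delta\}}|\partial_1w|^q=o(k)$ for each $\delta>0$. We apply
Poincar\'e's inequality in $x_1$ on each of the half-spaces $\{\pm x_1>\delta\}$,
and use $\sup_{x_1}w^q\le C\int|\partial_1w|^q\,dx_1$ in the remaining strip.
This gives $\int w^q\le C\delta k+o(k)$. Hence
\begin{equation}\label{small}
|\{u>k\}|=o(k^{1-q})\qquad\text{as }k\to\infty .
\end{equation}

For $\ve\in(0,1)$ and $k\ge1$ put
\[
r_i=\ve^{1/(sp_i)}k^{1-q/p_i},\qquad\phi=\prod_{i\in J}(1-|x_i|/r_i)_+,\qquad
Q=\Omega\cap\{\phi>0\}.
\]
By \eqref{fail}, $|Q|\le C\ve k^{1-q}$. Take $h=\psi_l$ and $\vp=T_1(u_+)\phi$
in (R2), and let $l\to\infty$. With $\sigma^i$ the components of $\sigma$, we
obtain
\begin{equation}\label{one}
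1=\phi(0)\le\sum_{i\in J}\frac1{r_i}\int_{Q\cap\{u>0\}}|\sigma^i|
+\int_{Q\cap\{0<u<1\}}e .
\end{equation}
By (A2), $|\sigma^i|^{p_i'}\le Ce$. H\"older's inequality and \eqref{small} give,
for $i\in J$,
\begin{align*}
\int_{Q\cap\{u>0\}}|\sigma^i|
&\le Ck^{1/p_i'}|Q|^{1/p_i}+C\sum_{m\ge0}(2^mk)^{1/p_i'}|\{u>2^mk\}|^{1/p_i}\\
&\le\big(C\ve^{1/p_i}+o(1)\big)k^{1-q/p_i}.
\end{align*}
The series converges because $p_i<q$. Letting $k\to\infty$ in \eqref{one}, we
find $1\le C\sum_{i\in J}\ve^{(1-1/s)/p_i}$. This is false for small $\ve$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:L1}]
The implication (i)$\Rightarrow$(ii) is Theorem~\ref{th:soft}, and
(ii)$\Rightarrow$(iii) is trivial. Assuming that (D) fails, we construct a
problem as in (iii) that has no solution.

\medskip\noindent\textbf{Step 1. A differentiable substitute for $M$.}
Enumerate the positive rationals as $a_1,a_2,\dots$, and choose $b_i\in(0,1]$
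such that $M(x,\xi)\le a_i|\xi|$ for $|\xi|\le b_i$. Then
$M^*(x,\eta)\ge b_i(|\eta|-a_i)_+$. So
$\chi(\eta)=\sum_i2^{-i-1}b_i(|\eta|-a_i)_+$ is strictly convex and satisfies
$\chi\le\frac12M^*$. The function $\Phi=(\frac12M^*+\chi)^*$ is therefore $C^1$
in $\xi$, and
\[
M(x,\xi)\le\Phi(x,\xi)\le\tfrac12M(x,2\xi).
\]

\medskip\noindent\textbf{Step 2. An energy gap.}
Let $X_\theta=\{v\in V:\int\Phi(\nabla v/\theta)<\infty\}$. Give $X_1$ the metric
$\|\nabla v-\nabla w\|_{L^1}+\|\Phi(\nabla v)-\Phi(\nabla w)\|_{L^1}$.

Suppose that $X_{1/2}$ is dense in $X_1$. By scaling and Vitali's theorem,
$X_{\theta/2}$ is then dense in $X_\theta$ for all $\theta\le1$, so every
$X_{2^{-j}}$ is dense in $X_1$. Given $v\in V_b$, choose $j$ with
$2^{-j}v\in X_1$ and approximate $2^{-j}v$ by $v_n\in X_{2^{-j}}$. The
functions $2^jv_n$ have finite modular and converge modularly to $v$. After
truncation this gives (D). Hence some $v_0\in X_1$ lies outside the closure of
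$X_{1/2}$.

Define $\mathcal J(v)=\frac12\int\Phi(\nabla v)$ on $X_{1/2}$, and
$\mathcal J=+\infty$ elsewhere in $L^{N'}(\Omega)$. We claim that the lower
semicontinuous envelope of $\mathcal J$ at $v_0$ exceeds
$\frac12\int\Phi(\nabla v_0)$. Otherwise there are $v_n\in X_{1/2}$ with
$v_n\to v_0$ in $L^{N'}$ and $\limsup\int\Phi(\nabla v_n)\le\int\Phi(\nabla v_0)$.
By \eqref{super}, the gradients converge weakly in $L^1$. After taking convex
combinations they converge strongly and a.e. The lemmas of Fatou and Scheff\'e
then give $\Phi(\nabla v_n)\to\Phi(\nabla v_0)$ in $L^1$, contrary to the choice
of $v_0$.

By the Fenchel--Moreau theorem there is $f\in L^N$ with
$\int fv_0-\mathcal J^*(f)>\frac12\int\Phi(\nabla v_0)$. By \eqref{super} and
Sobolev's inequality, the convex function $\mathcal J^*$ is bounded on bounded
subsets of $L^N$, hence continuous. So we may take $f\in C_c^\infty(\Omega)$.
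Writing $I_0(v)=\frac12\int\Phi(\nabla v)-\int fv$, we have
\[
\kappa:=\inf_{X_{1/2}}I_0-I_0(v_0)>0 .
\]

\medskip\noindent\textbf{Step 3. The operator.}
Fix a convex nondecreasing $\beta\in C^1(\R)$ with $(t-1)_+\le\beta(t)\le t_+$,
and let $\theta_j=1-2^{-j}$. For $j=1,2,\dots$ choose $z_j\in X_{1/2}$ such that
\[
I_{j-1}(z_j)\le\inf_{X_{1/2}}I_{j-1}+4^{-j}\kappa/2,
\]
and then set
\begin{gather*}
g_j=j+\Phi(\nabla v_0)+\sum_{i\le j}\Phi(2\nabla z_i)\in L^1,\qquad
P_j(x,\xi)=2^{-j-2}\beta\big(\Phi(x,2\theta_j\xi)-g_j(x)\big),\\
I_j(v)=I_{j-1}(v)+\int P_j(\nabla v).
\end{gather*}
Each $I_j$ is finite and bounded below on $X_{1/2}$. By construction
\begin{equation}\label{flat}
P_i(\nabla v_0/2)=0\quad\text{for all }i,\qquad
P_i(\nabla z_j/\theta_i)=0\quad\text{for }i\ge j .
\end{equation}
The sum $\Psi=\frac12\Phi+\sum_jP_j$ is locally finite in $\xi$, so $\Psi$ is
convex and $C^1$ in $\xi$. It satisfies
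$\frac12M(\xi)\le\Psi(\xi)\le\frac14M(4\xi)$, whence $\Psi^*\ge\frac14M^*$.
Thus $A=\nabla_\xi\Psi$ satisfies (A1)--(A3) with $c_A=1/4$, because
$A\cdot\xi=\Psi+\Psi^*(A)$.

\medskip\noindent\textbf{Step 4. Nonexistence.}
Let $u$ be a renormalized solution for $A$ and $f$. Lemma~\ref{lem:test},
Poincar\'e's inequality and \eqref{super} give
\[
\int_{\{|u|<k\}}e=\int fT_k(u)\le\frac12\int_{\{|u|<k\}}e+C .
\]
So $e\in L^1$, $u\in V$ and $\sigma\in L_{M^*}$. By truncation,
$\int\sigma\cdot\nabla w=\int fw$ for all $w\in V$.

As $\Psi(\nabla u)\le e$, each $P_i(\nabla u)$ is integrable, so
$\theta_iu\in X_{1/2}$. Letting $i\to\infty$ we get
$I_j(u)\ge\inf_{X_{1/2}}I_j$ for all $j\ge0$.

Put $\pi_i=\nabla_\xi P_i(\nabla u)\cdot\nabla u\ge0$. By convexity,
$P_i(\zeta)=0$ implies $\nabla_\xi P_i(\nabla u)\cdot\zeta\le\pi_i$. We test
with $w=u-z_j$, using convexity for $\frac12\Phi+\sum_{i<j}P_i$ and
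\eqref{flat} for the remaining terms:
\[
0\ge I_{j-1}(u)-I_{j-1}(z_j)+\sum_{i\ge j}(1-\theta_i)\int\pi_i
\ge-4^{-j}\kappa/2+2^{-j}\int\pi_j .
\]
Hence $\sum_j\int\pi_j\le\kappa/2$. Testing in the same way with $w=u-v_0$ gives
\[
0\ge I_0(u)-I_0(v_0)+\sum_i\int(\pi_i-2\pi_i)\ge\kappa-\kappa/2>0,
\]
a contradiction.
\end{proof}

\section*{Appendix A}

\begin{proof}[Verification of Example~\ref{ex:F}]
(a) For large $\tau$, the set $\{M^*(x,\cdot)\le\tau\}$ lies between two balls
whose radii are comparable to $(m^*)^{-1}(\tau)$. So one can take
$R_j\le C2^{j/N'}$.

(b) The sublevel set is a ball of radius
$r_x(\tau)=\inf_{t>0}(\tau+M(x,t))/t$. Let $M(y,t_y)=\tau$ with $\tau$ large.
Then $1\le t_y\le C\tau^{1/p}$ and $r_y\ge\tau/t_y\ge\tau^{1/p'}/C$. Given
$\ve>0$, for $x,y$ in a small ball we have
$r_x\le Ct_y^\ve\,\tau/t_y\le Cr_y^{1+\ve p'}$. So one can take
$R_j\le C2^{j(1+\ve p')/N'}$, which suffices if $\ve p'<1/(N-1)$.

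(c) For large $\tau$, the sublevel set contains an ellipsoid with semiaxes
$\tau^{1/p_i'}/C$ and lies in a ball of radius $C\tau^{1/q'}$. So one can take
$R_j\le C2^{\theta j}$ with $\theta=(N-1)/(q'\sum_i1/p_i')<1$.
\end{proof}

\begin{proof}[Verification of Example~\ref{ex:split}]
Here $M$ is the infimal convolution of $\frac14|\xi|^4$ and
$|\xi|/|x|+\frac12|\xi|^2$. Condition (F) follows from Example~\ref{ex:F}(c)
with $p_i=2$ and $q=4$. We have $M(x,2\xi)\le16M(x,\xi)$, and the functions
$M(x,\cdot)$ are uniformly comparable on each annulus $\{\ve<|x|<2\ve\}$. By the
modular Poincar\'e inequality on these annuli, every $v\in V_b$ is a norm limit
of bounded functions that are constant near $0$. Away from $0$ the growth is
quadratic, so (H) holds.

The radial solution has $\sigma=-tx/|x|^2$ and $-u'(r)=(t/r)^{1/3}+(t-1)_+/r$.
For $t\le1$, $u\in V_b$ and Lemma~\ref{lem:div} gives (R2) with $\mu_0=\mu$. For
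$t>1$, $u\to\infty$ at the origin, (R2) holds with $\mu_0=0$, and
$\cE_l^+\to\mu$. The null sequence $T_k(u)/k$ shows that $\mu_s=\mu$.
\end{proof}

\begin{proof}[Verification of Example~\ref{ex:D}]
By Morrey's embedding, each $v\in V$ has limits $v^\pm$ at the origin within the
sectors $\{\pm x_1>|x_2|\}$. The jump $v^+-v^-$ is continuous under modular
convergence. If it exceeds $\pi/2$, Jensen's inequality on the arcs between the
sectors gives $\int(|\nabla v|-|x|^{-1})_+^2=\infty$. On the other hand, take a
Lipschitz function of the angle equal to $\pm1$ on the two sectors, and cut it
off near the boundary. It belongs to $V_b$ and has jump $2>\pi/2$.
\end{proof}

\section*{Appendix B}

We use the following observation twice. Assume (D). Let $u$ have all its
truncations in $V$, let $\sigma$ be a field with
$\sigma\one_{\{|u|<m\}}\in L_{M^*}$ for all $m$, and let $d\ge0$ be measurable.
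For $v\in V_b$ put
\[
\mathcal Q(v,k)=\int_{\{|u-v|<k\}}\big(\sigma\cdot\nabla(u-v)+d\big).
\]
This quantity is left-continuous in $k$. If $v_j\toM v$ and
$|\{|u-v|=k\}|=0$, then $\mathcal Q(v,k)\le\liminf_j\mathcal Q(v_j,k)$, by the
theorems of Vitali and Fatou. Hence:
\begin{itemize}
\item[$(*)$] Let $b(v,k)$ be continuous in $k$, and continuous in $v$ under
$\toM$. If $\mathcal Q(w_i,k)\le b(w_i,k)$ for all $i$ and a.e.\ $k$, then
$\mathcal Q(v,k)\le b(v,k)$ for all $v\in V_b$ and all $k>0$.
\end{itemize}
Indeed, the inequality extends first to $v\in W$ and then to $v\in V_b$.

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
\textbf{Step 1.} The hypothesis for $w_1=0$ and (A2) give
\[
\int_{\{|u_n|<k\}}\big(M(\nabla u_n)+M^*(\sigma_n)\big)\le Lk/c_A .
\]
We use \eqref{super}, \eqref{decay}, Rellich's theorem and a diagonal argument.
They give a subsequence and a finite function $u$ such that $u_n\to u$ a.e.\ and
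$T_k(u_n)\rightharpoonup T_k(u)$ in $W_0^{1,1}$ for all $k$. By lower
semicontinuity, $T_k(u)\in V$.

Call a measurable set $E$ \emph{good} if $u_n\to u$ uniformly on $E$, the
functions $u$ and $\nabla u$ are bounded on $E$, and $M$ and $A$ are bounded on
$E\times\{|\xi|\le R\}$ for each $R$. By Egorov's theorem, good sets exhaust
$\Omega$ up to a null set. The inequality
\begin{equation}\label{ui}\tag{B.1}
R|\eta|\le M^*(x,\eta)+\sup_{|\xi|\le R}M(x,\xi)
\end{equation}
shows that, for large $n$, the $\sigma_n$ are uniformly integrable on each good
set. Along a further subsequence there is a field $\sigma$ such that
$\sigma_n\rightharpoonup\sigma$ and $\nabla u_n\rightharpoonup\nabla u$ in
$L^1(E)$ for all good $E$. Lower semicontinuity gives
$\int_{\{|u|<k\}}M^*(\sigma)\le Lk/c_A$. We shall show that
$\sigma=A(\nabla u)$.

\medskip\noindent\textbf{Step 2.} Fix $\zeta\in\mathbb Q^N$ and put
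$d=\big((\sigma-A(\zeta))\cdot(\zeta-\nabla u)\big)_+$. Let $z=\zeta$ where
$d>0$, and $z=\nabla u$ elsewhere. By (A3),
$e_n\ge\sigma_n\cdot z+A(z)\cdot(\nabla u_n-z)$. On good sets the right-hand side
converges weakly to $\sigma\cdot\nabla u+d$. Thus
\begin{equation}\label{lsc}\tag{B.2}
\int_E\phi\,(\sigma\cdot\nabla u+d)\le\liminf_n\int_E\phi\,e_n
\qquad\text{for good $E$ and }0\le\phi\in L^\infty .
\end{equation}
Let $v\in W$ and $|\{|u-v|=k\}|=0$. Take a good set $E$ on which $\nabla v$ is
bounded and $\sup_E|u-v|<k$. Then $E\subset\{|u_n-v|<k\}$ for large $n$. Using
\eqref{lsc} on $E$ and \eqref{young} outside $E$, we get
\[
\liminf_n\int\sigma_n\cdot\nabla T_k(u_n-v)\ge
\int_E\big(\sigma\cdot\nabla(u-v)+d\big)
-\frac12\int_{\{|u-v|<k\}\setminus E}G(\nabla v).
\]
Letting $E$ exhaust $\{|u-v|<k\}$ yields
\begin{equation}\label{Qlim}\tag{B.3}
\mathcal Q(v,k)\le\liminf_n\int\sigma_n\cdot\nabla T_k(u_n-v).
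\end{equation}

\medskip\noindent\textbf{Step 3.} By \eqref{Qlim} and $(*)$, we have
$\mathcal Q(v,k)\le Lk$ for all $v\in V_b$ and $k>0$. For $v=T_m(u)$ this says
\[
\int_{\{|u|<m+k\}}d+\int_{\{m<|u|<m+k\}}\sigma\cdot\nabla u\le Lk .
\]
Letting $k\to0$ and then $m\to\infty$ gives $d=0$. So for a.e.\ $x$ we have
$(\sigma-A(\zeta))\cdot(\zeta-\nabla u)\le0$ for all rational $\zeta$, and by
continuity for all $\zeta$. Taking $\zeta=\nabla u+t\xi$ with $t\downarrow0$, we
conclude that $\sigma=A(\nabla u)$.

Hence $u$ satisfies (R1), and (a) is \eqref{Qlim}. Part (b) follows from
\eqref{lsc} and $e_n\ge0$, by exhausting $\{u\in I\}$ with good sets on which
$u$ stays in a compact subset of $I$. Under (H), the last term in \eqref{ui} is
integrable by convexity. Then $\psi_l(u_n)\sigma_n$ is uniformly integrable on
$\Omega$, and (c) follows from the convergence on good sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:soft}]
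In both cases (D) holds and $\int|v_j|\,d|\nu|\to0$ for null sequences.

\medskip\noindent\textbf{Step 1. Constrained problems.} Let
\[
W_n=\Big\{v\in V:\ |v|\le\max_{i\le n}\|w_i\|_\infty,\quad
G(\nabla v)\le\sum_{i\le n}G(\nabla w_i)\ \text{ a.e.}\Big\}.
\]
This set is convex and, by \eqref{super}, weakly compact in $W_0^{1,1}$. The
maps $(v,w)\mapsto\int A(\nabla v)\cdot\nabla w$ and $v\mapsto\int v\,d\nu$ are
continuous on $W_n$ in the $W^{1,1}$-norm. For the first map this follows from
\eqref{young} and dominated convergence. For the second it follows because the
differences $v_j-v$ of a convergent sequence form a null sequence. So for each
$w\in W_n$ the convex set
\[
C_w=\Big\{v\in W_n:\int A(\nabla w)\cdot\nabla(v-w)\le\int(v-w)\,d\nu\Big\}
\]
is weakly compact.

A variational inequality for a continuous map on a finite-dimensional compact
convex set has a solution \cite[Theorem~I.3.1]{KS}. We apply this on the convex
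hull of finitely many $w$ and use (A3). It follows that the sets $C_w$ have the
finite intersection property, so they have a common point $u_n$. Replacing $w$
by $u_n+t(w-u_n)$ and letting $t\downarrow0$ gives
\[
\int\sigma_n\cdot\nabla(u_n-w)\le\int(u_n-w)\,d\nu\qquad\text{for all }w\in W_n .
\]
For $i\le n$, the function $w=u_n-T_k(u_n-w_i)$ lies between $u_n$ and $w_i$,
and at a.e.\ point its gradient is $\nabla u_n$ or $\nabla w_i$. Hence
$w\in W_n$ and
\[
\int\sigma_n\cdot\nabla T_k(u_n-w_i)\le\int T_k(u_n-w_i)\,d\nu\le k|\nu|(\Omega).
\]

\medskip\noindent\textbf{Step 2. The entropy inequality.}
Let $u$ be given by Proposition~\ref{prop:comp}. For each $m$,
$T_m(u_n)-T_m(u)$ is a null sequence, so the middle term above converges to
$\int T_k(u-w_i)\,d\nu$. Proposition~\ref{prop:comp}(a) and $(*)$ with $d=0$ give
\begin{equation}\label{entropy}\tag{B.4}
\int\sigma\cdot\nabla T_k(u-v)\le\int T_k(u-v)\,d\nu
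\qquad\text{for all }v\in V_b,\ k>0 .
\end{equation}

\medskip\noindent\textbf{Step 3. Renormalization.}
Fix $k$ and let $S_l=T_k(u-T_l(u))$. With $v=T_l(u)$, \eqref{entropy} reads
\[
\int_{\{l<|u|<l+k\}}e\le\int S_l\,d\nu\le k|\nu|(\Omega).
\]
So $S_l$ is a null sequence as $l\to\infty$, and $\int S_l\,d\nu\to0$. For $k=1$
this proves (R3) with $\gamma^\pm=0$.

Now let $\phi=h(u)\vp\in V_b$ be as in (R2). Take $k>\|\phi\|_\infty$ and $l$
with $\operatorname{supp}h\subset(-l,l)$. For $v=T_l(u)\mp\phi$ we have
$T_k(u-v)=S_l\pm\phi$. Since $\sigma\cdot\nabla S_l\ge0$, \eqref{entropy} gives
\[
\pm\int\sigma\cdot\nabla\phi\le\pm\int\phi\,d\nu+\int S_l\,d\nu .
\]
Letting $l\to\infty$ proves (R2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flux}]
By a covering argument it suffices to consider $Q=\overline B(x_0,r)$, where (F)
holds on $B(x_0,2r)$. Put $\Lambda=L/c_A$. By (A2) and \eqref{slab},
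\[
\int_{\{s<|u|\le t\}}\big(M(\nabla u)+M^*(\sigma)\big)\le\Lambda(t-s).
\]
Let $h_j(\xi)=\sup_{\eta\in\cK_j}\eta\cdot\xi$. On $B(x_0,2r)$ we have
$h_j(\xi)\le M(x,\xi)+\tau_j$ and $h_j(\xi)\le R_j|\xi|$. A linear change of
variables in Sobolev's inequality gives, with $S=S(N)>0$,
\[
\int h_j(\nabla v)\ge S|\cK_j|^{1/N}\|v\|_{L^{N'}}\ge S2^{j/N'}\|v\|_{L^{N'}}
\qquad\text{for }v\in W^{1,1}(\R^N).
\]
Define
\[
m_j=2(3\Lambda/S)^{N'}2^{-j},\qquad d_j=R_jm_j,\qquad\Delta_j=\tau_jm_j/\Lambda .
\]
By (F) we can choose $J$ with $\sum_{j\ge J}d_j<\Lambda r$. By \eqref{decay} we
can choose $t_J$ with $\omega(t_J)\le m_J$. Put $r_J=2r$ and, for $j\ge J$,
\[
r_{j+1}=r_j-d_j/\Lambda,\qquad t_{j+1}=t_j+\Delta_j,\qquad
Z_j=B(x_0,r_j)\cap\{|u|>t_j\}.
\]
Then $r_j>r$, and the numbers $t_j$ do not depend on $u$.

We show by induction that $|Z_j|\le m_j$. This is true for $j=J$. Let
$0\le\zeta\le1$ be equal to $1$ on $B(x_0,r_{j+1})$ and to $0$ outside
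$B(x_0,r_j)$, with $|\nabla\zeta|\le\Lambda/d_j$. For
$v=\zeta\min\{(|u|-t_j)_+,\Delta_j\}$ we obtain
\[
S2^{j/N'}\Delta_j|Z_{j+1}|^{1/N'}\le\int h_j(\nabla v)
\le\Lambda\Delta_j+\tau_jm_j+\Delta_jR_j\frac{\Lambda}{d_j}m_j=3\Lambda\Delta_j .
\]
Thus $|Z_{j+1}|\le m_{j+1}$.

By (F) and convexity, $|\eta|\le R_j(1+M^*(x,\eta)/\tau_j)$ on $B(x_0,2r)$. Hence
\[
\int_{Q\cap\{t_j<|u|\le t_{j+1}\}}|\sigma|
\le R_j\big(m_j+\Lambda\Delta_j/\tau_j\big)=2d_j .
\]
The set $Q\cap\bigcap_j\{|u|>t_j\}$ is null, because $m_j\to0$. Therefore
\[
\int_{Q\cap\{|u|>t_i\}}|\sigma|\le2\sum_{j\ge i}d_j ,
\]
and the right-hand side tends to $0$ as $i\to\infty$.
\end{proof}

\end{document}
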